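\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\def\bh{{\cal B}({\cal H})}
\def\I{{\cal I}}
\def\PN{{\cal P}_N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\eps{\varepsilon}

\begin{document}

\title{Coarse Geometry of Positive Cones\\ in Operator Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The positive cone of a normed ideal is a manifold of nonpositive curvature, and the logarithm maps it contractively onto its tangent space. We prove that in infinite dimension this cone never embeds coarsely in a Hilbert space, nor in a noncommutative $L^q$-space with $q<\infty$. In particular the symmetric spaces $SL_N(\R)/SO(N)$ do not embed coarsely in Hilbert space uniformly in $N$. In the $L^2$-cone of a II$_1$ factor we find a subset of bounded geometry which contains no expanders, and which does not embed coarsely in any Banach space of nontrivial type.
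\end{abstract}

\section{Introduction}

Let $\I$ be a normed ideal with a unitarily invariant norm in a unital $C^*$-algebra $M$, and let $\I^+$ be the set of positive invertible elements of $1+\I$. We call it the \textit{positive cone} of $\I$. Its natural distance is
$$
d(A,B)=\|\ln(A^{-\frac12}BA^{-\frac12})\|_{\I},
$$
and the basic estimate for this distance is the \textit{exponential metric increasing property}
\begin{equation}\label{emi}
\|\ln A-\ln B\|_{\I}\le d(A,B).
\end{equation}
Together with the L\"owner-Heinz inequality $d(A^t,B^t)\le t\,d(A,B)$, $0\le t\le 1$, it says that $\I^+$ has nonpositive curvature \cite{cpr,neeb}. Larotonda \cite{lar} proved both inequalities, the first one in differential form, for arbitrary normed ideals. Their constants depend neither on the norm nor on the dimension.

\medskip

Inequality (\ref{emi}) compares the cone with a linear space in one direction. We ask whether some other map gives a comparison in both directions, however weak. For a map $f$ from a metric space to a Banach space put
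$$
\omega_f(t)=\sup_{d(A,B)\le t}\|f(A)-f(B)\|,\qquad \rho_f(t)=\inf_{d(A,B)\ge t}\|f(A)-f(B)\|.
$$
The map is a \textit{coarse embedding} if $\omega_f$ is finite and $\rho_f(t)\to\infty$ as $t\to\infty$. The cone $\PN$ of $N\times N$ matrices embeds coarsely in Hilbert space, because an amenable group of isometries acts simply transitively on it. We show that no such embedding survives as $N$ grows. For $0<\kappa<1$, for every normalized unitarily invariant norm, and for \textit{every} map $f$ from $\PN$ to Hilbert space,
$$
\rho_f(N^{\kappa})\le C_\kappa\,\omega_f(1).
$$
The same holds for maps into noncommutative $L^q$-spaces, $1\le q<\infty$. For the $L^p$-cone of a II$_1$ factor, $1<p<\infty$, we prove more: the obstruction is carried by a subset of bounded geometry, and it applies to all Banach spaces of nontrivial type, hence to all uniformly convex spaces.

\medskip

A space of bounded geometry which embeds coarsely in a Hilbert space, or in a uniformly convex space, satisfies the coarse Novikov conjecture \cite{yu,ky}. Gong, Wu and Yu \cite{gwy} have developed a parallel approach to the Novikov conjecture, based on increasing unions of nonpositively curved manifolds. Our subset lies in such a union, and it satisfies neither of the two linear hypotheses.

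\medskip

The usual obstructions to coarse embeddings are expanders \cite{gromov,laf} and metric cotype \cite{mn}. Singular CAT(0) spaces may contain expanders \cite{gromov,kondo}, but the Riemannian cones do not \cite{gromov,in}, and they have sharp metric cotype $2$ \cite{emn}. The closest earlier work we know is that of Arzhantseva and Tessera \cite{at}. They used relative property (T) to construct graphs without expanders which do not embed in any $L^q$, $q<\infty$. Our obstructions are also of a relative nature. As far as we know, none had been found in these cones, and no space of bounded geometry without expanders was known to resist all spaces of nontrivial type.

\medskip

Our main results are Theorems \ref{first} and \ref{second}. Section \ref{secfirst} proves the first of them from a spectral gap for unitriangular matrices. Section \ref{secapp} specializes it to operator ideals and to positive definite kernels. Section \ref{secsecond} proves the second one by an averaging procedure in Heisenberg groups, and uses (\ref{emi}) to exclude expanders. Section \ref{secfinal} records a fixed point theorem which comes out of the proof, and the cases that we leave open.

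\medskip

Several of our tools are borrowed. Averaging a coarse embedding over an amenable group is an idea of Gromov (see \cite{ctv}). Spectral measures are used as in Burger \cite{burger} and Shalom \cite{shalom}. Uniform embeddings of the unit ball are used as in Ozawa \cite{ozawa}, and the passage to differences along a commuting direction resembles an argument of Mimura \cite{mimura}. Products of averages in Heisenberg groups were used by Lafforgue \cite{laf}, Oppenheim \cite{opp}, and de Laat and de la Salle \cite{dlds} to prove Banach versions of property (T). Those authors work with groups of higher rank. The groups to which we apply the method are nilpotent, and this is what allows us to treat maps with no equivariance.

\section{First main inequality}\label{secfirst}

Unitarily invariant norms on $M_N(\mathbb C)$ are normalized in this section so that projections of rank one have norm one. For each of them $(\PN,d)$ is a geodesic metric space, and the maps $A\mapsto gAg^*$, $g\in GL_N$, are isometries \cite[Chapter 6]{bhatia2}. A \textit{uniform embedding} is an injective map which is uniformly continuous together with its inverse. Target spaces are regarded as real Banach spaces.

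Let $G$ be a nilpotent group, and fix a right invariant mean $\Lambda$ on $G$. For a function $F$ on $G$ write $(gF)(h)=F(hg)$. If $Y$ is a normed space, let $L^2(\Lambda,Y)$ be the space of bounded functions $\Psi:G\to Y$ with the seminorm $\|\Psi\|_2=\Lambda(\|\Psi\|^2)^{1/2}$, modulo its null space. The group $G$ acts on it by linear isometries. The following lemma will be used for both main theorems.

\begin{lem}\label{transfer}
Assume that the unit ball of $X$ embeds uniformly in a Banach space $Y_0$. Put $Y=\R\oplus_2Y_0$ and let $C_0>0$. There exist $\eps_0,C_1>0$, depending only on the embedding and on $C_0$, with the following property. Let $G$ be nilpotent, $\Sigma\subset G$ finite, $z\in G$ central and $l\in\mathbb N$. Suppose that
\begin{equation}\label{hyp}
\|z^n\Psi-\Psi\|_2\le \eps_0\|\Psi\|_2+C_0\max_{g\in\Sigma}\|g\Psi-\Psi\|_2
\end{equation}
for all $\Psi\in L^2(\Lambda,Y)$ and $1\le n\le 2^l$. If $f:G\to X$ is such that $gf-f$ is bounded for each $g\in\Sigma\cup\{z\}$, then
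$$
\inf_G\|zf-f\|\le C_1\max_{g\in\Sigma}\sup_G\|gf-f\|+\left(\frac23\right)^l\sup_G\|z^{2^l}f-f\|.
$$
\end{lem}
\begin{proof}
The embedding $\phi$ is bounded because the ball is convex, so we may assume that $\|\phi\|\le1$. Define $\Phi:X\to Y$ by $\Phi(0)=0$ and
$$
\Phi(v)=\|v\|^{1/2}\big(1,\phi(v/\|v\|)\big).
$$
Then $\|\Phi(v)\|^2\le2\|v\|$. We claim that for each $\eta>0$ there is $C_\eta$ such that
\begin{align*}
\|\Phi(v)-\Phi(w)\|^2&\le\eta(\|v\|+\|w\|)+C_\eta\|v-w\|,\\
\|v-w\|&\le\eta(\|v\|+\|w\|)+C_\eta\|\Phi(v)-\Phi(w)\|^2.
\end{align*}
By homogeneity we may take $\|v\|=1\ge\|w\|$, and then both left hand sides are at most $8$. If one of them is small then $\|w\|$ is close to $1$, and the other one is small by the uniform continuity of $\phi$ or of $\phi^{-1}$. This proves the claim.

For a bounded $F:G\to X$ put $|F|=\Lambda(\|F\|)$ and $\Delta=\max_{g\in\Sigma}|gF-F|$. Use the second inequality with $\eta=1/8$, then (\ref{hyp}) for $\Phi\circ F$, and then the first inequality. For $n\le2^l$ this gives
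$$
|z^nF-F|\le\frac14|F|+C_{1/8}\Big(4\eps_0^2|F|+2C_0^2\big(2\eta|F|+C_\eta\Delta\big)\Big)\le\frac12|F|+C'\Delta,
$$
once $\eps_0$ and $\eta$ are chosen small enough.

Now let $F_n=z^nf-f$ and $\omega=\max_{g\in\Sigma}\sup_G\|gf-f\|$. Since $z$ is central,
$$
gF_n-F_n=z^n(gf-f)-(gf-f),
$$
so $\Delta\le2\omega$ for $F=F_n$. The identity $F_{2n}=2F_n+(z^nF_n-F_n)$ gives $|F_{2n}|\ge\frac32|F_n|-2C'\omega$, that is,
$$
|F_n|-4C'\omega\le\frac23\big(|F_{2n}|-4C'\omega\big).
$$
Iterating $l$ times from $n=1$ we get the assertion with $C_1=4C'$.
\end{proof}

The next lemma is a standard use of the chain rule for entropy.

\begin{lem}\label{entropy}
Let $n=2^r$, and let $h_1,\dots,h_n$ be random variables with values in a set of $c$ integers. If $\mathbb P(h_i\ge h_j)\le\eta$ whenever $i<j$, then
$$
\log_2c\ge(1-2\eta^{1/4})\,r.
$$
\end{lem}
\begin{proof}
Fix a sample point. Let $J$ be a dyadic interval of indices of length at least two. Let $P$ and $Q$ be the distributions of $h_i$ when $i$ is uniform in the left and in the right half of $J$, and put
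$$
e_J=\sum_{a\ge b}P(a)Q(b).
$$
Suppose that $e_J<1$, and let $\theta$ be the least integer with $P(a>\theta)\le\sqrt{e_J}$. Then $P(a\ge\theta)>\sqrt{e_J}$. Since $e_J\ge P(a\ge\theta)Q(a\le\theta)$, we have $Q(a\le\theta)\le\sqrt{e_J}$. The Cauchy-Schwarz inequality on $\{a\le\theta\}$ and on $\{a>\theta\}$ gives
\begin{equation}\label{bhat}
\sum_a\sqrt{P(a)Q(a)}\le2e_J^{1/4},
\end{equation}
and this is trivial when $e_J=1$.

Choose $i$ uniformly in $\{1,\dots,n\}$. The binary entropy function satisfies $H_2(x)\le2\sqrt{x(1-x)}$. So, on the event $i\in J$, the conditional entropy of the half of $J$ which contains $i$, given $h_i$, is at most the left side of (\ref{bhat}). By the chain rule,
$$
r-\log_2c\le H(i\mid h_i)\le\sum_J\frac{|J|}{n}\,2e_J^{1/4}.
$$
Finally take the expectation over the sample point. We have $\mathbb E\,e_J\le\eta$ and $\sum_J|J|=rn$, so Jensen's inequality finishes the proof.
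\end{proof}

Let $G_n$ be the group of upper unitriangular integer matrices with indices $0,1,\dots,n+1$. Let $E_{ij}$ be the matrix units and $e_{ij}=1+E_{ij}$. The element $e_{0,n+1}$ is central.

\begin{prop}\label{gap}
For each $0<\kappa<1$ there is $C_0$ with the following property. Let $n=2^r\ge2$ and let $1\le c\le n^\kappa$ be an integer. For any unitary representation $U$ of $G_n$, any vector $\xi$ and any $T\in\mathbb N$,
$$
\|U(e_{0,n+1}^T)\xi-\xi\|\le2\pi T2^{-c}\|\xi\|+C_0\max_{i<j}\|U(e_{ij})\xi-\xi\|.
$$
\end{prop}
\begin{proof}
The unitaries $U(e_{j,n+1})$, $0\le j\le n$, commute. Let $\mathsf E$ be their joint spectral measure on $(\R/\Z)^{n+1}$, with coordinates $y_0,\dots,y_n$. Write $|y|$ for the distance from $y$ to $\Z$. The projection $\Pi=\mathsf E(|y_0|\ge2^{-c})$ commutes with $U(G_n)$, and $\|U(e_{0,n+1}^T)-1\|\le2\pi T2^{-c}$ on its kernel. Fix an integer $L$ such that
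$$
2(36/L)^{1/4}<1-\kappa.
$$
We show that no unit vector $\xi$ in the range of $\Pi$ satisfies $\|U(e_{ij})\xi-\xi\|\le L^{-2}$ for all $i<j$. The proposition then follows with $C_0=2L^2$.

Suppose that $\xi$ is such a vector, and put $\nu(B)=\|\mathsf E(B)\xi\|^2$. Since $|e^{2\pi iy}-1|\ge4|y|$, Chebyshev's inequality gives
\begin{equation}\label{cheb}
\nu\Big(|y_j|\ge\frac1{10L}\Big)\le\frac7L\qquad(0\le j\le n).
\end{equation}
Fix $0\le i<j\le n$, and let $\sigma$ be the map of the torus which adds $y_i$ to $y_j$. Conjugation by $e_{ij}$ sends $e_{j,n+1}$ to $e_{j,n+1}e_{i,n+1}$ and fixes the other generators of the last column. Hence $|\nu(\sigma^sB)-\nu(B)|\le2sL^{-2}$ for all Borel sets $B$ and all $s\in\mathbb N$. Take
$$
B=\Big\{0<|y_i|<\frac1{10L},\ \ |y_j|\le2|y_i|\Big\}.
$$
On $B$ we have $|5sy_i|=5s|y_i|>4|y_i|$ for $1\le s<L$. So the sets $\sigma^{5s}B$, $0\le s<L$, are disjoint, and $\nu(B)\le11/L$. With (\ref{cheb}) we obtain
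\begin{equation}\label{order}
\nu\big(y_i\ne0,\ |y_j|\le2|y_i|\big)\le\frac{18}L.
\end{equation}
Since $|y_0|\ge2^{-c}$ almost surely, the case $i=0$ shows that $\nu(|y_j|<2^{-c})\le18/L$ for each $j$.

For $1\le j\le n$ put
$$
h_j=\big\lceil\log_2\max(|y_j|,2^{-c})\big\rceil\in\{-c,\dots,-1\}.
$$
If $|y_i|\ge2^{-c}$ and $|y_j|>2|y_i|$, then $h_j>h_i$. Thus $\nu(h_i\ge h_j)\le36/L$ for $i<j$, by (\ref{order}). Lemma \ref{entropy} gives $\log_2c>\kappa r$, which contradicts $c\le n^\kappa$.
\end{proof}

\begin{thm}\label{first}
Let $X$ be a Banach space whose unit ball embeds uniformly in a Hilbert space, and let $0<\kappa<1$. There is $C=C(X,\kappa)$ such that, for every $N$, every normalized unitarily invariant norm on $M_N(\mathbb C)$ and every map $f:\PN\to X$,
$$
\rho_f(N^\kappa)\le C\,\omega_f(1).
$$
\end{thm}
\begin{proof}
We may assume that $\omega_f(1)<\infty$. Since $\PN$ is geodesic,
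\begin{equation}\label{lin}
\omega_f(t)\le(t+1)\,\omega_f(1).
\end{equation}
This settles any bounded range of $N$, so let $N$ be large. Fix $\kappa'\in(\kappa,1)$. Let $n$ be the largest power of two with $n+2\le N$, and put $c=\lfloor n^{\kappa'}\rfloor$ and $l=\lfloor c/4\rfloor$.

Regard $G_n$ as a subgroup of $GL_N$. For $g,h\in G_n$, the distance from $hh^*$ to $(hg)(hg)^*$ is $\ell(g)=d(1,gg^*)$. The singular values of $e_{ij}^T$ other than $1$ are $a$ and $a^{-1}$, where $a-a^{-1}=T$. Our norm lies between the operator norm and the trace norm, so
$$
2\ln T\le\ell(e_{ij}^T)\le4\ln(1+T).
$$
We apply Lemma \ref{transfer} with $Y_0$ a Hilbert space, $\Sigma=\{e_{ij}:i<j\}$ and $z=e_{0,n+1}^{2^l}$. After completion and complexification, $L^2(\Lambda,Y)$ is a unitary representation of $G_n$. Proposition \ref{gap} with exponent $\kappa'$ gives (\ref{hyp}), because $2\pi4^l2^{-c}\le\eps_0$ for large $N$. The lemma, applied to $h\mapsto f(hh^*)$, yields
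$$
\rho_f(2l\ln2)\le C_1\,\omega_f(3)+\left(\frac23\right)^l\omega_f\big(4\ln(1+4^l)\big).
$$
The right side is at most $C\omega_f(1)$ by (\ref{lin}), and $2l\ln2\ge N^\kappa$ for large $N$.
\end{proof}

\begin{rem}\label{real}
The proof uses only real matrices of determinant one, and these form a geodesic subspace of $\PN$. So the theorem holds for maps defined on $SL_N(\R)/SO(N)$.
\end{rem}

\section{Applications}\label{secapp}

The hypothesis of Theorem \ref{first} holds for every noncommutative $L^q$-space with $1\le q<\infty$, since the Mazur map is a uniform homeomorphism from its unit ball onto that of $L^2$ \cite{ray}. It also holds for every space with an unconditional basis and finite cotype \cite{os}. In this section $X$ is any space which satisfies this hypothesis.

\subsection{Normed ideals and noncommutative $L^p$-spaces}

\begin{cor}
Let $\cal H$ be infinite dimensional, and let $\I\ne0$ be a normed ideal in $\bh$ with a unitarily invariant norm. Then $\I^+$ does not embed coarsely in $X$.
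\end{cor}
\begin{proof}
The ideal contains the operators of finite rank. After normalizing the norm, $\I^+$ contains every $\PN$ isometrically. Hence $\sup_t\rho_f(t)\le C\omega_f(1)$ for each $f:\I^+\to X$.
\end{proof}

\begin{exmp}
If $\I$ is the $p$-Schatten ideal, $1\le p<\infty$, then $\I^+$ does not embed coarsely in its own tangent space. For $p=2$ the cone is a complete, simply connected Hilbert manifold of nonpositive sectional curvature (see \cite{lar2}).
\end{exmp}

For a continuous trace there is an obstruction at small distances as well. Let $(M,\tau)$ be a II$_1$ factor with $\tau(1)=1$. Let $M^+$ be the set of its positive invertible elements, and let $d_p$ be the distance defined by the norm of $L^p(M,\tau)$.

\begin{cor}
Let $1<p<\infty$. If $f:(M^+,d_p)\to X$ is uniformly continuous, then $\rho_f(t)=0$ for all $t$.
\end{cor}
\begin{proof}
On a unital copy of $M_N(\mathbb C)$ in $M$, the norm of $L^p(M,\tau)$ is $N^{-1/p}$ times the Schatten norm. Therefore
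$$
\rho_f(N^{\kappa-1/p})\le C\,\omega_f(N^{-1/p}).
$$
Choose $\kappa>1/p$ and let $N\to\infty$.
\end{proof}

\subsection{Positive definite kernels}

\begin{cor}
Let $K$ be a real positive definite kernel on $\PN$ with $K(A,A)=1$, and let $0<\kappa<1$. If $K(A,B)\ge1-\eps$ whenever $d(A,B)\le1$, then
$$
\sup_{d(A,B)\ge N^\kappa}K(A,B)\ge1-C_\kappa\,\eps.
$$
\end{cor}
\begin{proof}
Apply Theorem \ref{first} to a map $f$ into Hilbert space such that $\langle f(A),f(B)\rangle=K(A,B)$.
\end{proof}

\begin{rem}
On real positive matrices the kernel
$$
\det(AB)^{\beta/2}\det\Big(\frac{A+B}2\Big)^{-\beta}
$$
is positive definite for $\beta=\frac12$ in every dimension, but not for $0<\beta<\frac12$ if $N\ge2$ (see \cite{sra}). By the corollary and Remark \ref{real}, no other family of kernels can be flattened near the diagonal while decaying at a rate independent of $N$. For invariant kernels this follows from property (T) of $SL_3(\R)$, but the corollary assumes no invariance.
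\end{rem}

\section{Second main inequality}\label{secsecond}

Spectral measures are not available in a general Banach space, and we replace them by the law of large numbers. Let $\eps_1,\eps_2,\dots$ be independent random signs. A normed space $E$ has \textit{nontrivial type} if
$$
\Big(\mathbb E\big\|\sum\eps_jv_j\big\|^2\Big)^{1/2}\le C\Big(\sum\|v_j\|^a\Big)^{1/a}
$$
for some $a\in(1,2]$ and all finite families in $E$. By H\"older's inequality there is then an integer $m$ such that
\begin{equation}\label{type}
\mathbb E\Big\|\sum_{j=1}^m\eps_jv_j\Big\|^2\le\frac m{64}\sum_{j=1}^m\|v_j\|^2\qquad(v_1,\dots,v_m\in E).
\end{equation}
If $Y$ satisfies (\ref{type}), so does $L^2(\Lambda,Y)$, with the same $m$.

\subsection{Averages in Heisenberg groups}

Throughout this subsection $E$ satisfies (\ref{type}), and a group $G$ acts on $E$ by affine isometries. We write $U(\cdot)$ for the linear part of an affine map. Note that $g\mapsto\|g\xi-\xi\|$ is subadditive and takes the same value at $g$ and $g^{-1}$.

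For $u\in M_k(\Z)$ let $|u|$ be the largest modulus of its entries. Given a homomorphism $x$ from the additive group $M_k(\Z)$ to $G$, put
$$
\delta_x(\xi,T)=\max_{|u|\le T}\|x(u)\xi-\xi\|.
$$
Let $\bar x_T\xi$ be the average of $x(u)\xi$ over the matrices $u$ with entries in $\{0,\dots,T-1\}$. The affine contraction $\bar x_T$ is the product of $k^2$ commuting averages $\bar g=T^{-1}\sum_{0\le j<T}g^j$, where $g=x(E_{\alpha\beta})$. Each of them satisfies
\begin{equation}\label{tele}
g\bar g\xi-\bar g\xi=T^{-1}(g^T\xi-\xi).
\end{equation}
Consequently
\begin{equation}\label{smooth}
\delta_x(\bar x_T\xi,S)\le k^2\,\frac ST\,\delta_x(\xi,T)\qquad(S\ge0).
\end{equation}

We say that homomorphisms $x,y,z:M_k(\Z)\to G$ form a \textit{Heisenberg triple} if the values of $z$ commute with those of $x$ and $y$, and
$$
x(u)y(v)=y(v)x(u)z(uv).
$$
In that case $u\mapsto y(u^{\top})$, $v\mapsto x(v^{\top})$, $w\mapsto z(-w^{\top})$ is also a Heisenberg triple, so the roles of $x$ and $y$ may be interchanged in Lemma \ref{keep} below. If $|w|\le q^2$ with $q\in\mathbb N$, then $w=w_0+qw_1$ with $|w_0|,|w_1|\le q$. Thus $z(w)$ is a product of two commutators,
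\begin{equation}\label{comm}
z(w)=[x(1),y(w_0)]\;[x(q1),y(w_1)].
\end{equation}

In the next two lemmas $(x,y,z)$ is a Heisenberg triple, $K\ge32m$ is an integer, $T$ is a positive multiple of $K^6$, and
$$
b=T/K,\qquad q=T/K^2,\qquad s=\lfloor k/(2m)\rfloor.
$$

\begin{lem}\label{lln}
Let $Z=U(z(E_{\alpha\beta}))$ and $\bar Z=q^{-2}\sum_{0\le n<q^2}Z^n$. For each $\zeta\in E$,
$$
\|U(\bar x_T\bar y_b)\zeta\|\le2\|\bar Z\zeta\|+2^{-s}\|\zeta\|.
$$
\end{lem}
\begin{proof}
Put $X_j=U(x(E_{\alpha j}))$ and $Y_j=U(y(E_{j\beta}))$. Then $X_jY_j=Y_jX_jZ$, and all other pairs of these operators commute. Let $\bar X_j$ be the average of $X_j^n$ over $0\le n<T$, and $\bar Y_j$ the average of $Y_j^n$ over $0\le n<b$. Put $\bar X=\bar X_1\cdots\bar X_{2m}$ and $\bar Y=\bar Y_1\cdots\bar Y_{2m}$. We first show that
\begin{equation}\label{half}
\|\bar X\bar Y\zeta\|\le\|\bar Z\zeta\|+\frac12\|\zeta\|.
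\end{equation}

Let $a_1,\dots,a_{2m}$ be independent and uniform in $\{0,\dots,q-1\}$. For $1\le j\le m$ put
$$
P_j=X_jX_{m+j}^q,\qquad Q=\prod_{i=1}^{2m}Y_i^{a_i},\qquad n_j=a_j+qa_{m+j}.
$$
The $n_j$ are independent and uniform in $\{0,\dots,q^2-1\}$, and $P_jQ=QZ^{n_j}P_j$. Moreover
$$
\|\bar XP_jQ\bar Y-\bar X\bar Y\|\le\frac{2(1+q)}T+\frac{4mq}b\le\frac{8m}K\le\frac14.
$$
Average over $j$ and discard the contraction $\bar XQ$ on the left. This gives
$$
\|\bar X\bar Y\zeta\|\le\frac14\|\zeta\|+\mathbb E\Big\|\frac1m\sum_{j=1}^mW_j\Big\|,\qquad W_j=Z^{n_j}P_j\bar Y\zeta.
$$
The vectors $W_j$ are independent, $\|W_j\|\le\|\zeta\|$ and $\|\mathbb EW_j\|\le\|\bar Z\zeta\|$. By symmetrization and (\ref{type}),
$$
\mathbb E\Big\|\sum_j(W_j-\mathbb EW_j)\Big\|\le2\,\mathbb E\Big\|\sum_j\eps_jW_j\Big\|\le\frac m4\|\zeta\|.
$$
This proves (\ref{half}).

Now choose $s$ disjoint sets of $2m$ indices, and let $V_1,\dots,V_s$ be the corresponding operators $\bar X\bar Y$. Then $U(\bar x_T\bar y_b)=V'V_1\cdots V_sV''$, where $V'$ and $V''$ collect the remaining averages of $x$ and of $y$. All the factors are contractions which commute with $Z$. Apply (\ref{half}) to $V_1,\dots,V_s$ in turn and sum the geometric series.
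\end{proof}

It follows that averaging in $x$ does not destroy almost invariance under $y$.

\begin{lem}\label{keep}
If $\delta_x(\xi,T)\le D$ and $\delta_y(\xi,T)\le D$, then
$$
\delta_y(\bar x_T\xi,T/K^6)\le2\,\delta_y(\xi,T/K)+\Big(16k^22^{-s}+\frac{41k^3}K\Big)D.
$$
\end{lem}
\begin{proof}
Put $c=q^2/K=T^2/K^5$, and
$$
\xi_1=\bar x_T\xi,\qquad\xi_2=\bar x_T\bar y_b\xi,\qquad\xi_3=\bar z_c\xi_2.
$$
Clearly $\|\xi_2-\xi_1\|\le\delta_y(\xi,b)$. By (\ref{comm}) we have $\delta_z(\xi,q^2)\le8D$.

Let $g=z(E_{\alpha\beta})$, $0\le n\le c$ and $\zeta=g^n\xi-\xi$. Then $\|\zeta\|\le8D$, and (\ref{tele}) gives $\|\bar Z\zeta\|\le8Dn/q^2\le8D/K$. Since $g^n\xi_2-\xi_2=U(\bar x_T\bar y_b)\zeta$, we can apply Lemma \ref{lln}. Summing over the $k^2$ entries we get
$$
\|\xi_3-\xi_2\|\le8k^2\Big(\frac2K+2^{-s}\Big)D.
$$

Next write $\xi_3=\bar x_T\xi'$ with $\xi'=\bar y_b\bar z_c\xi$. Let $|v|\le T/K^6$ and $|u|\le T$. We have $y(v)x(u)=x(u)y(v)z(-uv)$ and $|uv|\le kc/K$. Since $\bar y_b$ and $\bar z_c$ commute with $y$ and $z$, inequality (\ref{smooth}) gives
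$$
\|y(v)\xi_3-\xi_3\|\le\delta_y(\xi',T/K^6)+\delta_z(\xi',kc/K)\le\Big(\frac{k^2}{K^5}+\frac{8k^3}K\Big)D.
$$
To finish, use $\|y(v)\xi_1-\xi_1\|\le\|y(v)\xi_3-\xi_3\|+2\|\xi_3-\xi_1\|$.
\end{proof}

Let $\cal R$ be a commutative unital ring and $t\in\cal R$. View $M_{3k}({\cal R})$ as the ring of $3\times3$ block matrices with indices in $\Z/3\Z$. For $i\ne j$ let $e_{ij}(a)$ be the identity matrix with the block $a$ added in position $(i,j)$. Assume now that $G$ is a subgroup of $GL_{3k}({\cal R})$ which contains $e_{ij}(t^lu)$ for all $i\ne j$, $l\ge1$ and $u\in M_k(\Z)$. For $r\ge0$ put
$$
K=10^5k^3,\qquad T_r=2^{2^r}K^{72},
$$
$$
\Sigma_r=\{e_{i,i+2^r}(t^{2^r}u):\ i\in\Z/3\Z,\ |u|\le T_r\},\qquad D_r(\xi)=\max_{g\in\Sigma_r}\|g\xi-\xi\|.
$$
Note that $T_{r+1}=(T_r/K^{36})^2$. By (\ref{comm}), each element of $\Sigma_{r+1}$ is a product of eight elements of $\Sigma_r$. This only gives $D_r\le8^rD_0$, and the next proposition removes the growth.

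\begin{prop}\label{iter}
There is $k_0$, depending only on $m$, such that the following holds for $k\ge k_0$. For each $\xi\in E$ and $r\ge0$ there is $\xi'\in E$ with
$$
\|\xi'-\xi\|\le3D_r(\xi),\qquad D_{r+1}(\xi')\le\frac12D_r(\xi).
$$
In particular $D_r(\xi)\le12D_0(\xi)$ for all $r$.
\end{prop}
\begin{proof}
Choose $k_0\ge2m$ such that, for $k\ge k_0$,
$$
\eps=16k^22^{-s}+\frac{41k^3}K\le\frac1{560}.
$$
Write $T=T_r$, $D=D_r(\xi)$ and $x_i(u)=e_{i,i+2^r}(t^{2^r}u)$ for $i=1,2,3$. Any two of the $x_i$, taken in a suitable order, are the first two members of a Heisenberg triple. The third members are the three homomorphisms which define $\Sigma_{r+1}$.

Put $\xi_0=\xi$ and $\xi_i=(\bar x_i)_T\,\xi_{i-1}$ for $i=1,2,3$. Then $\|\xi_i-\xi\|\le iD$, and hence $D_r(\xi_i)\le5D$ for $i\le2$. Apply (\ref{smooth}), then Lemma \ref{keep}, and then Lemma \ref{keep} with $K^6$ in place of $K$. We get successively
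\begin{align*}
\delta_{x_i}(\xi_i,T/K)&\le5\eps D\qquad(i=1,2,3),\\
\delta_{x_i}(\xi_{i+1},T/K^6)&\le15\eps D\qquad(i=1,2),\\
\delta_{x_1}(\xi_3,T/K^{36})&\le35\eps D.
\end{align*}
So $\xi'=\xi_3$ satisfies $\delta_{x_i}(\xi',T/K^{36})\le35\eps D$ for all three values of $i$. By (\ref{comm}), $D_{r+1}(\xi')\le280\eps D\le D/2$.

For the last assertion, perform this step $r$ times starting at level $0$. We reach a point $\xi''$ with $D_r(\xi'')\le2^{-r}D_0(\xi)$ and $\|\xi''-\xi\|\le6(1-2^{-r})D_0(\xi)$. Therefore $D_r(\xi)\le D_r(\xi'')+2\|\xi''-\xi\|\le12D_0(\xi)$.
\end{proof}

\subsection{A subset of bounded geometry}

A metric space has \textit{bounded geometry} if, for each $R$, the number of points in a ball of radius $R$ is bounded independently of the center.

For $k,r\ge1$ put $n=2^r+1$, and let $G_{k,r}$ be the nilpotent group of polynomials
$$
g=1+a_1t+\dots+a_{n-1}t^{n-1},\qquad a_l\in M_{3k}(\Z),
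$$
multiplied modulo $t^n$. Let $S$ be the upper triangular nilpotent Jordan block of size $n$, and let $\lambda=e^{k^2}$. Substituting $\lambda S$ for $t$ gives a representation by block Toeplitz matrices,
$$
\hat g=1+\sum_{l=1}^{n-1}\lambda^lS^l\otimes a_l\in SL_{3kn}(\R).
$$
Let $\ell_p(g)=\|\ln(\hat g\hat g^*)\|_p$, where the norm is taken with the normalized trace. Then $d_p(\hat g\hat g^*,\hat h\hat h^*)=\ell_p(g^{-1}h)$.

\begin{lem}\label{toep}
For $1\le p<\infty$ and $1\le l<n$,
$$
\lambda^l\|a_l\|\le\exp\big((12kl)^{1/p}\,\ell_p(g)\big).
$$
In particular, if $a_l\ne0$ then $\ell_p(g)\ge\frac k{12}\,l^{1-1/p}$.
\end{lem}
\begin{proof}
Group the $n$ block indices into consecutive runs of length $l+1$, the last one possibly shorter. For this partition $\hat g$ is block upper triangular. At least $\lfloor n/(l+1)\rfloor\ge n/(4l)$ of its diagonal blocks are equal to one and the same matrix $B$, and $\|B\|\ge\max(1,\lambda^l\|a_l\|)$.

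Multiply $\hat g$ on both sides by block diagonal unitaries which make the diagonal blocks positive and diagonal. The resulting triangular matrix has the same singular values $s_j$ as $\hat g$, and it has the eigenvalue $\|B\|$ at least $n/(4l)$ times. By Weyl's majorant theorem \cite[Theorem II.3.6]{bhatia1}, the logarithms of its eigenvalues are majorized by the numbers $\ln s_j$. Hence
$$
\frac n{4l}(\ln\|B\|)^p\le\sum_j|\ln s_j|^p\le3kn\,\ell_p(g)^p.
$$
This is the first assertion. The second one follows because a nonzero integer matrix has norm at least one.
\end{proof}

Let $M$ be a II$_1$ factor. Choose an increasing sequence of unital subalgebras $M_{N!}(\mathbb C)\subset M$, and a unital copy of $M_N(\mathbb C)$ in each $M_{N!}(\mathbb C)$. Enumerate the pairs $(k,r)$ as $(k_j,r_j)$, $j\ge1$, and define
$$
\Omega=\bigcup_{j\ge1}\Omega_j\subset M^+,\qquad\Omega_j=\{e^j\,\hat g\hat g^*:\ g\in G_{k_j,r_j}\}.
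$$

\begin{thm}\label{second}
Let $1<p<\infty$.
\begin{enumerate}
\item The space $(\Omega,d_p)$ has bounded geometry.
\item Let $X$ be a Banach space whose unit ball embeds uniformly in a space of nontrivial type. There are constants $C,R$, depending only on $X$, such that every map $f:(\Omega,d_p)\to X$ satisfies
$$
\sup_{t>0}\rho_f(t)\le C\,\omega_f(R).
$$
\item In particular $(\Omega,d_p)$ does not embed coarsely in any Banach space of nontrivial type, nor in any noncommutative $L^1$-space.
\end{enumerate}
\end{thm}
\begin{proof}
If $A\in\Omega_i$ and $B\in\Omega_j$, taking determinants in a matrix algebra which contains both gives
$$
d_p(A,B)\ge|\tau\ln(A^{-\frac12}BA^{-\frac12})|=|i-j|.
$$
So a ball of radius $R_0$ meets at most $2R_0+1$ of the sets $\Omega_j$. It remains to count the elements $g\in G_{k,r}$ with $\ell_p(g)\le2R_0$. By Lemma \ref{toep} the only such element is $g=1$ when $k>24R_0$. For the finitely many other values of $k$, the lemma bounds the degree of $g$ and the size of its integer coefficients independently of $r$. This proves the first assertion.

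For the second one, let $Y$ be as in Lemma \ref{transfer}. It has nontrivial type, so it satisfies (\ref{type}) for some $m$. Fix $k\ge k_0(m)$ and put $R=2\ln(1+\lambda kT_0)$. For $g\in\Sigma_0$ we have $\|\hat g^{\pm1}\|\le1+\lambda kT_0$, so $\ell_p(g)\le R$ in every group $G_{k,r}$. We may assume that $\omega_f(R)<\infty$.

Given $r$, let $G=G_{k,r}$, ${\cal R}=\Z[t]/(t^{2^r+1})$ and
$$
z=e_{0,2^r}(t^{2^r}1),\qquad l=2^r.
$$
The element $z$ is central in $G$, and $z^a\in\Sigma_r$ for $1\le a\le2^l$. Proposition \ref{iter} for $E=L^2(\Lambda,Y)$ gives (\ref{hyp}) with $\Sigma=\Sigma_0$ and $C_0=12$.

Let $j$ be the index of $(k,r)$, and apply Lemma \ref{transfer} to $h\mapsto f(e^j\hat h\hat h^*)$. Each element of $\Sigma_r$ is a product of $8^r$ elements of $\Sigma_0$, so the boundedness hypothesis holds and
$$
\rho_f(\ell_p(z))\le\Big(C_1+\Big(\frac23\Big)^{2^r}8^r\Big)\,\omega_f(R).
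$$
The factor on the right is bounded in $r$, while $\ell_p(z)\ge\frac k{12}2^{r(1-1/p)}\to\infty$ by Lemma \ref{toep}. This proves the second assertion. The third one follows, using the Mazur map in the case of $L^1$.
\end{proof}

\subsection{The exponential metric increasing property and expanders}

On average, the logarithm does reverse (\ref{emi}), provided that the base point is well chosen. In the Riemannian case this argument is well known \cite{gromov,in}.

\begin{prop}\label{mean}
Let $A_1,\dots,A_n\in\PN$. There exist $A\in\PN$ and Hermitian matrices $H_1,\dots,H_n$ with $\sum H_i=0$ such that, for every unitarily invariant norm,
$$
\|H_i\|_{\I}=d(A,A_i),\qquad\|H_i-H_j\|_{\I}\le d(A_i,A_j).
$$
\end{prop}
\begin{proof}
Let $A$ be the Riemannian barycenter of the $A_i$, and put $H_i=\ln(A^{-\frac12}A_iA^{-\frac12})$. The barycenter satisfies $\sum H_i=0$ \cite[Section 6.3]{bhatia2}. The inequality is (\ref{emi}), after the isometry $B\mapsto A^{-\frac12}BA^{-\frac12}$.
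\end{proof}

An \textit{expander} is a sequence of finite connected graphs $V_n$ of bounded degree, with $|V_n|\to\infty$, whose Laplacians have a uniform spectral gap $\gamma>0$. It is \textit{weakly embedded} in $\Omega$ if there are uniformly Lipschitz maps $V_n\to\Omega$ whose largest fibers have $o(|V_n|)$ points.

\begin{cor}
No expander is weakly embedded in $(\Omega,d_2)$.
\end{cor}
\begin{proof}
Let $i\mapsto A_i$ be an $L$-Lipschitz map from $V_n$ to $\Omega$. Its image lies in a matrix subalgebra of $M$. By Proposition \ref{mean} and the spectral gap,
$$
\sum_id_2(A,A_i)^2=\sum_i\|H_i\|_2^2\le\frac1\gamma\sum_{i\sim j}\|H_i-H_j\|_2^2\le CL^2|V_n|.
$$
So half of the vertices are sent to a ball whose radius does not depend on $n$. By bounded geometry, a fixed proportion of them is sent to a single point.
\end{proof}

\section{Further remarks}\label{secfinal}

We close with another consequence of Proposition \ref{iter}, and with the limits of our results.

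\begin{enumerate}
\item \textit{If $X$ is a Banach space of nontrivial type, then for all large $k$ every affine isometric action of $SL_{3k}(\Z)$ on $X$ has a fixed point.} Indeed, take ${\cal R}=\Z$ and $t=1$. Iterating Proposition \ref{iter} gives a Cauchy sequence $\xi_r$ with $D_r(\xi_r)\to0$. We have $\Sigma_0\subset\Sigma_r$ for even $r$ and $\Sigma_1\subset\Sigma_r$ for odd $r$. So the limit is fixed by $\Sigma_0\cup\Sigma_1$, which generates the group. For uniformly convex spaces the result is known without the requirement of large rank \cite{opp,dlds}. For large rank it was obtained in \cite{dlmds}, under a quantitative hypothesis on the distance from the subspaces of $X$ to Euclidean spaces.

\item For ideals of $\bh$ we have used spectral measures, and Theorem \ref{first} covers fewer target spaces than Theorem \ref{second}. We do not know whether the cone of the Hilbert-Schmidt ideal embeds coarsely in some uniformly convex space. Nor do we know whether all its subsets of bounded geometry embed coarsely in Hilbert space.
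\end{enumerate}

\end{document}
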